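\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tr}{tr}

\title[Homology and Finite Quotients of Trisection Diagrams]{Classifying the homology and the finite quotients of a trisection diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify two kinds of algebraic data carried by a diagram of an arbitrary trisection. The three intersection matrices record exactly the intersection form, the first homology together with its surjections from the three sectors, and, for even forms, the second Stiefel--Whitney class. The finite quotients of the surface group, marked by the three sets of curves, record exactly the type $(g;k_1,k_2,k_3)$ and the profinite homotopy type of the $4$-manifold. In particular, every trisection of a simply connected $4$-manifold has the same finite quotients as a connected sum of standard trisections of genus at most two.
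\end{abstract}

\maketitle

\section{Introduction}

In this paper we decide when two trisections admit diagrams with the same intersection matrices, and when their diagrams have the same finite quotients. The first answer extends the algebraic triviality theorem of Feller, Klug, Schirmer and Zemke \cite{FKSZ} to all trisections. The second is its nonabelian counterpart.

\subsection{Lagrangian triples and group triples}
All $4$-manifolds are smooth, closed, connected and oriented, and $\{i,j,l\}=\{1,2,3\}$ throughout. A \emph{trisection} $\T$ of \emph{type} $(g;k_1,k_2,k_3)$ is a decomposition $X=V_1\cup V_2\cup V_3$ in which $V_i\cong\natural^{k_i}S^1\times B^3$ and the $W_i=V_j\cap V_l$ are genus $g$ handlebodies with common boundary $\Sigma$. A \emph{diagram} is a choice of oriented cut system on $\Sigma$ for each $W_i$. The $i$th system spans a Lagrangian $L_i$ in $H=H_1(\Sigma)$ and normally generates a subgroup $K_i$ of $\pi=\pi_1(\Sigma)$. We call $(H;L_1,L_2,L_3)$ the \emph{Lagrangian triple} of $\T$ and $\bpi=(\pi;K_1,K_2,K_3)$ its \emph{group triple}.

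In general, a group triple $\G=(G;N_1,N_2,N_3)$ is a group with three normal subgroups, and morphisms must respect each of the three. A morphism $\bpi\to\G$ may be pictured as a coloring of the diagram: it is a homomorphism $\pi\to G$ sending the curves of the $i$th system into $N_i$. Two trisections are \emph{profinitely isomorphic} if some isomorphism $\widehat\pi\to\widehat\pi'$ of profinite completions carries the closure of each $K_i$ onto the closure of $K_i'$.

Call a pointed connected space \emph{$\pi$-finite} if it has finitely many nonzero homotopy groups, all finite. Two manifolds have the same \emph{profinite homotopy type} if there are bijections $[X,B]_*\cong[X',B]_*$ of pointed homotopy sets, natural in the $\pi$-finite space $B$ (see \cite{AM}). Homotopy equivalent manifolds have this property.

\subsection{Motivation}
Gay and Kirby \cite{GK} raised the question of whether the intersection matrices of a diagram hold more information than the homology and the intersection form. It is shown in \cite{FKSZ} that the Lagrangian triple determines these two invariants, and that it holds nothing more for trisections of type $(g;0,k,0)$. The first result has been extended to twisted coefficients and to multisections \cite{FM,MS}. The second was strengthened by Lambert-Cole \cite{LC}: two trisections of the same type $(g;0,k,0)$ with the same form differ by a regluing in the Johnson kernel. Both converse statements apply only to manifolds that can be built without $1$- and $3$-handles.

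At the other extreme, Abrams, Gay and Kirby \cite{AGK} proved that the group triple determines the smooth trisected manifold. Counting colorings by finite groups is the most direct way to get numbers out of it, and one would like to know whether such counts can separate exotic manifolds, or different trisections of one manifold. Related invariants of diagrams appear in \cite{CCC,MMT}. Reutter \cite{Re} showed that semisimple field theories cannot detect exotic smooth structures, which suggests a negative answer to the first half of this question.

\subsection{Results}
Let $\T$ and $\T'$ be trisections of $X$ and $X'$. By Theorem \ref{thm:abelian}, they admit diagrams with the same intersection matrices if and only if
\begin{itemize}
\item the intersection forms of $X$ and $X'$ are isomorphic, and
\item some isomorphism $H_1(X)\to H_1(X')$ lifts to isomorphisms $H_1(V_i)\to H_1(V_i')$ for $i=1,2,3$ and, if the forms are even, preserves $w_2$.
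\end{itemize}
(For an even form, $w_2$ is a homomorphism on the $2$-torsion of $H_1$.) When $H_1(X)$ is torsion free, this gives a block diagonal normal form for the matrices (Corollary \ref{cor:normal}). When there is torsion, the matrices can hold more than the homology and the form (Example \ref{ex:sharp}).

The main result is Theorem \ref{thm:profinite}: \emph{two trisections are profinitely isomorphic if and only if they have the same type and the manifolds have the same profinite homotopy type.} It rests on Theorem \ref{thm:count}, which expresses the number of colorings by any finite triple through Dijkgraaf--Witten invariants of $X$. For simply connected manifolds, the only invariants that survive are the type, the parity of the form, and the signature modulo $8$ up to sign (Corollary \ref{cor:sc}).

\begin{example*}
Let $G$ be the Heisenberg group of order $p^3$, with standard generators $a,b$ and $z=[a,b]$. Put $N_1=\langle a,z\rangle$, $N_2=\langle b,z\rangle$ and $N_3=\langle ab,z\rangle$. For a $(g;0,0,0)$-trisection, the colorings by $G/\langle z\rangle$ correspond to the classes $x\in H_2(X;\Z/p)$. Such a coloring has $p^{2g}$ lifts to $G$ if $x\cdot x=0$, and none otherwise. So this count sees the intersection form modulo $p$. More complicated groups do not reach the smooth structure, or even the signature: a $(22;0,0,0)$-trisection of the K3 surface \cite{ST} has as many colorings by every finite triple as the sum of eleven genus two trisections of $S^2\times S^2$.
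\end{example*}

\subsection{Attributions}
The Nielsen classes of the sectors were introduced as invariants of trisections by Islambouli \cite{Is}. Lemma \ref{lem:Turaev} is a formula announced by Turaev \cite{Tu}, for which we include a proof. The spaces $P(\G)$ of Section \ref{sec:finite} were studied by Ellis and Mikhailov \cite{EM}. The passage from counting morphisms to constructing an isomorphism follows Lov\'asz \cite{Lov}.

\section{Two-Dimensional Lemmas}

The lemmas of this section take place in the homology or the fundamental group of the central surface. We begin with homology.

An abstract \emph{Lagrangian triple} is a lattice $H$ with a unimodular alternating form $\langle\cdot,\cdot\rangle$ and subgroups $L_i=L_i^\perp$ such that each $E_i=H/(L_j+L_l)$ is torsion free. Put $A=H/(L_1+L_2+L_3)$. We call $A$, with the three surjections $\phi_i:E_i\to A$, the \emph{marked homology}. An isomorphism of marked homologies is an isomorphism $A\to A'$ that lifts to isomorphisms $E_i\to E_i'$. Set
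\[
M=\{x\in L_1\oplus L_2\oplus L_3 \mid x_1+x_2+x_3=0\},\qquad \Phi(x,y)=\langle x_1,y_2\rangle,
\]
and define $\overline M$ and its form $\Phi$ in the same way inside $H/2H$. These forms are symmetric, because $\langle x_1+x_2,y_1+y_2\rangle=0$. Lifting each $x_i$ to $L_i$ and taking the class of $(x_1+x_2+x_3)/2$ gives an exact sequence $M\to\overline M\to A[2]\to0$, where $A[2]$ is the $2$-torsion subgroup. The function $\Phi(x,x)$ is additive on $\overline M$. So if $\Phi$ is even on $M$, this function descends to a homomorphism $w:A[2]\to\Z/2$, given by
\begin{equation}\label{eq:w}
w([h])=\langle x_1,x_2\rangle \bmod 2\qquad\text{whenever } 2h=x_1+x_2+x_3,\quad x_i\in L_i.
\end{equation}

\begin{lemma}\label{lem:split}
Suppose that the form is unimodular on $S\subset H$ and that each $L_i$ contains a Lagrangian of $S$. Then the triple is the direct sum of a triple in $S$ and a triple in $S^\perp$.
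\end{lemma}

\begin{proof}
The $S$-component of an element of $L_i$ is orthogonal to the given Lagrangian of $S$, and so belongs to it.
\end{proof}

\begin{lemma}\label{lem:null}
A Lagrangian triple with $\Phi=0$ on $M$ is determined up to isomorphism by its marked homology together with $w$.
\end{lemma}

\begin{proof}
Let $U$ be the intersection of the three subgroups $L_j+L_l$. It contains each $L_j\cap L_l=(L_j+L_l)^\perp$, so $U^\perp\subset U$. Suppose $x_1+x_2$ and $y_1+y_2$ lie in $U$, with $x_r,y_r\in L_r$. Then $x_1\in L_2+L_3$ and $y_2\in L_1+L_3$, so $\langle x_1,y_2\rangle$ is a value of $\Phi$ and vanishes. So does $\langle y_1,x_2\rangle$. Hence $U$ is Lagrangian.

The group $F=H/U$ embeds in $E_1\oplus E_2\oplus E_3$, and the image of $L_i$ is $J_i=\ker\phi_i$. Since $F$ contains $J=J_1\oplus J_2\oplus J_3$ and maps onto $A$, it is the fiber product of the $\phi_i$. Thus $F$ and the $J_i$ depend only on the marked homology. We have $F/J=A$, and $J_j\oplus J_l$ is a direct summand of $F$ because the quotient is $E_i$.

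Choose a Lagrangian complement to $U$. This identifies $H$ with $F\oplus F^*$, where $\langle(n,\xi),(n',\xi')\rangle=\xi'(n)-\xi(n')$. As $L_i\cap F^*$ is the annihilator of $J_i$, we have
\[
L_i=\{(n,\xi)\mid n\in J_i,\ \xi|_{J_i}=s_i(n,\cdot)\}
\]
for a symmetric form $s_i$ on $J_i$. If $t$ is a symmetric form on $F$, the isometry $(n,\xi)\mapsto(n,\xi+t(n,\cdot))$ replaces each $s_i$ by $s_i+t|_{J_i}$.

To compute $w$, let $2n=n_1+n_2+n_3$ with $n\in F$ and $n_i\in J_i$, and choose $(n_i,\xi_i)\in L_i$. The annihilators of $J_1$ and $J_2$ span $F^*$, so we can arrange that $\xi_1+\xi_2+\xi_3=0$. By \eqref{eq:w}, $w([n])\equiv\xi_2(n_1)+\xi_1(n_2)$ modulo $2$. Also $\xi_3(n_3)\equiv(\xi_1+\xi_2)(n_1+n_2)$. Therefore
\[
w([n])\equiv s_1(n_1,n_1)+s_2(n_2,n_2)+s_3(n_3,n_3)\pmod 2.
\]

Now let $(s_i)$ and $(s_i')$ give the same $w$, and put $r_i=s_i-s_i'$. We must find a symmetric form on $F$ restricting to each $r_i$. The homomorphism $\sum r_i(n_i,n_i):J\to\Z/2$ vanishes on $J\cap2F$, so it extends to $F/2F$ and lifts to some $\lambda\in F^*$. After subtracting $\lambda\otimes\lambda$, each $r_i$ is even, and so equals $b_i+b_i^T$ for some bilinear form $b_i$ on $J_i$. Choose retractions $p,q:F\to J_i$ with $p(J_j)=0$ and $q(J_l)=0$. The symmetric form $b_i(pn,qn')+b_i(pn',qn)$ restricts to $r_i$ on $J_i$ and to zero on $J_j$ and on $J_l$. The sum of these three forms is the one we need.
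\end{proof}

\begin{lemma}\label{lem:matrices}
Suppose that isomorphisms $f_i:L_i\to L_i'$ preserve the pairings between the three Lagrangians. Then the forms $\Phi$ and $\Phi'$ are isomorphic modulo their radicals, and there is an isomorphism of marked homologies that preserves $w$ when $w$ is defined.
\end{lemma}

\begin{proof}
The subgroup $R=L_1\cap L_2\cap L_3$ consists of the elements of $L_i$ orthogonal to $L_j$ and $L_l$, so $f_i(R)=R'$. Being primitive and isotropic, $R$ is a Lagrangian of some unimodular sublattice, which splits off by Lemma \ref{lem:split}. This summand depends only on the rank of $R$, and the Lagrangians of its complement are the $L_i/R$. So we may assume that $R=R'=0$.

Now an element of $H$ is zero exactly when it is orthogonal to all the $L_i$. Hence the $f_i$ identify $(M,\Phi)$ with $(M',\Phi')$. Applying this to elements of $M$ with $x_i=0$ shows that $f_j$ and $f_l$ restrict to the same isomorphism $L_j\cap L_l\to L_j'\cap L_l'$. By duality, the quotient map $H/L_j\to E_i$ is the restriction map $L_j^*\to(L_j\cap L_l)^*$, and $A$ is the colimit of these six maps. So the $f_i$ induce an isomorphism of marked homologies.

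Finally let $2h=x_1+x_2+x_3$. Since $L_1'+L_2'$ is primitive, there is $h'\in H'$ with $\langle h',f_ry\rangle=\langle h,y\rangle$ for $y\in L_r$ and $r=1,2$. Its class in $A'$ corresponds to $[h]$. The element $e=2h'-\sum f_ix_i$ is orthogonal to $L_1'$ and $L_2'$, so it lies in both. Thus $w'([h'])=\langle f_1x_1+e,f_2x_2\rangle=w([h])$.
\end{proof}

We turn to the fundamental group, with standard generators $a_r,b_r$ for $1\le r\le g$. A \emph{character} of a homology group is a homomorphism to $\C^\times$. The characters $\omega$ of $H_2(G)$ correspond to the central extensions of $G$ by $\C^\times$. For $\rho:\pi\to G$, the number $\omega(\rho_*[\Sigma])$ is the product of the commutators of lifts of $\rho(a_r)$ and $\rho(b_r)$ to the extension.

\begin{lemma}[Turaev's formula]\label{lem:Turaev}
Let $C$ be a normal subgroup of a finite group $G$. For each irreducible character $\psi$ of $C$, with stabilizer $G_\psi\subset G$, there is a character $\omega_\psi$ of $H_2(G_\psi/C)$ such that, in every genus, the number of lifts of $\rho:\pi\to G/C$ to $G$ is
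\[
\sum_{\psi\,:\,\rho(\pi)\subset G_\psi/C}|C|^{2g-1}\,\psi(1)^{2-2g}\,\omega_\psi(\rho_*[\Sigma]).
\]
\end{lemma}

\begin{proof}
Lift $\rho(a_r),\rho(b_r)$ to $x_r,y_r\in G$, and put $c(x,y)=\sum_{u,v\in C}[ux,vy]\in\C G$. The number of lifts is the coefficient of $1$ in $c=\prod_r c(x_r,y_r)\in\C C$, which is $|C|^{-1}\sum_\psi\psi(1)\psi(c)$.

Let $e\in\C C$ be the central idempotent of $\psi$. If $z\notin G_\psi$ then $eze=0$, so $e$ annihilates every element of $\C G$ that commutes with $C$ and is supported on the coset $zC$. We apply this to $c(x,y)$ itself, and to the inner sums in
\[
c(x,y)=\sum_v\Big(\sum_u u\,xvyx^{-1}u^{-1}\Big)(vy)^{-1}=\sum_u ux\Big(\sum_v v\,y(ux)^{-1}y^{-1}v^{-1}\Big).
\]
It follows that $ec(x,y)=c(x,y)e$ vanishes unless $[x,y]$, $xyx^{-1}$ and $yx^{-1}y^{-1}$ lie in $G_\psi$, and these conditions force $x,y\in G_\psi$. So $\psi(c)=0$ unless $\rho(\pi)\subset G_\psi/C$.

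In the remaining case, let $\theta$ be a matrix representation affording $\psi$. Consider the group of pairs $(z,T)$, with $z\in G_\psi$ and $T$ an invertible matrix, such that $T\theta(u)T^{-1}=\theta(zuz^{-1})$ for all $u\in C$. Its quotient by the pairs $(u,\theta(u))$ is a central extension of $G_\psi/C$ by $\C^\times$. Let $\omega_\psi$ be the inverse of the corresponding character. Choosing pairs $(x_r,S_r)$ and $(y_r,T_r)$, we get
\[
\theta(c)=\omega_\psi(\rho_*[\Sigma])\prod_r\sum_{u,v}[\theta(u)S_r,\theta(v)T_r].
\]
By Schur orthogonality, summing first over $u$ and then over $v$, each factor equals
\[
\frac{|C|}{\psi(1)}\sum_v\tr(\theta(v)T_r)\,(\theta(v)T_r)^{-1}=\frac{|C|^2}{\psi(1)^2}\,\mathrm{Id}.
\]
Taking the trace completes the proof.
\end{proof}

If $N_1\cap N_2\cap N_3=1$, then $D_i=N_j\cap N_l$ commutes with $N_i$. Each pair $(d,n)\in D_i\times N_i$ therefore gives a torus class $d\wedge n\in H_2(G)$, which is bimultiplicative in $d$ and $n$.

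\begin{lemma}\label{lem:shrink}
Let $\G$ be a finite triple with $N_1\cap N_2\cap N_3=1$, and let $\omega$ be a character of $H_2(G)$. The $N_i$ can be replaced by smaller normal subgroups so that $\omega(d\wedge n)=1$ for all $i$ and all $(d,n)\in D_i\times N_i$, without changing $\sum_{\rho\in\Hom(\bpi,\G)}\omega(\rho_*[\Sigma])$ for any trisection.
\end{lemma}

\begin{proof}
Suppose that the condition fails for $i$. Let $N_i^\circ\subsetneq N_i$ be the normal subgroup of those $n$ with $\omega(d\wedge n)=1$ for all $d\in D_i$. Choose generators so that the $a_r$ normally generate $K_i$. The group $(D_i)^g$ acts freely on $\Hom(\bpi,\G)$ by fixing each $\rho(a_r)$ and replacing $\rho(b_r)$ with $\rho(b_r)d_r$. Indeed, the surface relation is preserved because $d_r$ commutes with $\rho(a_r)$, and $\rho$ is unchanged modulo $N_j$ and modulo $N_l$.

The action multiplies $\omega(\rho_*[\Sigma])$ by $\prod_r\omega(\rho(a_r)\wedge d_r)$. So the sum over an orbit vanishes unless every $\rho(a_r)$ lies in $N_i^\circ$. We may therefore replace $N_i$ with $N_i^\circ$. Repeating this step finitely many times proves the lemma.
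\end{proof}

\section{The Lagrangian triple of a trisected 4-manifold}

For the Lagrangian triple of a trisection, $E_i=H_1(V_i)$, $A=H_1(X)$, and $\phi_i$ is induced by inclusion. We orient $\Sigma$ so that the next lemma holds with the stated sign. Its integral part is \cite[Corollary 3.3 and Theorem 3.6]{FKSZ}.

\begin{lemma}\label{lem:form}
There are surjections $M\to H_2(X)$ and $\overline M\to H_2(X;\Z/2)$, compatible with reduction modulo $2$, under which the intersection forms pull back to $\Phi$.
\end{lemma}

\begin{proof}
The argument is the same for both rings of coefficients. An element $x$ determines a cycle, made of meridian disks in $W_i$ bounded by $x_i$ and a $2$-chain in $\Sigma$. Its class is well defined since $\Sigma$ bounds. Every class arises in this way, because $X$ is obtained from $\Sigma$ and the disks by attaching cells of dimension at least three. Push $W_1\cup W_2\cup W_3$ off itself so that, in the normal disk of $\Sigma$, the two tripods cross once, at a point where the first arm of one meets the second arm of the other. The cycles of $x$ and $y$ then meet only in the copy of $\Sigma$ over that point, with intersection number $\langle x_1,y_2\rangle$.
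\end{proof}

Thus $\Phi$ modulo its radical is the unimodular intersection form $Q_X$. By Wu's formula, $\Phi(x,x)=w_2(x)$ on $\overline M$. When $Q_X$ is even, $w$ is therefore $w_2$, viewed on $A[2]=H_2(X;\Z/2)/\mathrm{im}\,H_2(X)$. In particular $X$ is spin exactly when $Q_X$ is even and $w=0$.

\begin{theorem}\label{thm:abelian}
For any two trisections $\T$ and $\T'$, the following are equivalent.
\begin{enumerate}
\item They admit diagrams with the same three intersection matrices.
\item Their Lagrangian triples are isomorphic.
\item $Q_X\cong Q_{X'}$, and there is an isomorphism of marked homologies which, if the forms are even, carries $w$ to $w'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Handleslides and changes of orientation realize every basis of $L_i$ by a cut system, so (2) implies (1). Lemma \ref{lem:matrices} shows that (1) implies (3).

To see that (3) implies (2), choose a complement $\Lambda\subset M$ to the radical of $\Phi$, so that $\Phi|_\Lambda\cong Q_X$. The map $\Lambda\oplus\Lambda\to H$ given by $(x,y)\mapsto x_1+y_2$ pulls the form back to $\Phi(x,y')-\Phi(x',y)$, which is unimodular. It sends $\Lambda\oplus0$, $0\oplus\Lambda$ and the diagonal into $L_1$, $L_2$ and $L_3$. These three Lagrangians form a triple $\mathcal B(Q_X)$ that depends only on $Q_X$. By Lemma \ref{lem:split},
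\begin{equation}\label{eq:sum}
(H;L_1,L_2,L_3)\cong\mathcal B(Q_X)\oplus\mathcal R.
\end{equation}
The relation lattice of $\mathcal R$ is orthogonal to $\Lambda$, so $\Phi$ vanishes on it. The groups $E_i$ of $\mathcal B(Q_X)$ are zero, so $\mathcal R$ has the same marked homology as $\T$. If $Q_X$ is even, it also has the same $w$, and Lemma \ref{lem:null} finishes the proof.

If $Q_X$ is odd, we choose $\Lambda$ more carefully. The class $w_2(X)$ has an integral lift, as on every oriented $4$-manifold. Hence some $c\in M$ satisfies $\Phi(y,y)=\Phi(y,c)$ for all $y\in\overline M$. Write $c=\sum c_rp_r+z$, where the $p_r$ are a basis of $\Lambda$ and $z$ is in the radical. Some $c_r$ is odd, because $Q_X$ is odd. After replacing that $p_r$ with $p_r+z$, we have $c\in\Lambda+2M$. Then $\Phi(y,y)=\Phi(y,c)=0$ for every mod $2$ relation $y$ of $\mathcal R$. So $\mathcal R$ has $w=0$. We do the same for $\T'$ and apply Lemma \ref{lem:null} again.
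\end{proof}

\section{The finite quotients of a trisected 4-manifold}\label{sec:finite}

We assume that $g\geq1$, the case $g=0$ being trivial. For a group triple $\G$ and $I\subsetneq\{1,2,3\}$, let $G_I=G/\prod_{i\in I}N_i$. Let $P(\G)$ be the homotopy colimit of the classifying spaces $BG_I$. It is assembled from $BG\times\Delta^2$, the three spaces $BG_{\{i\}}\times\Delta^1$, and the three spaces $BG_{\{j,l\}}$. Collapsing all but the first piece gives a natural map $\partial:H_4(P(\G))\to H_2(G)$.

For a trisection, put $X_\emptyset=\Sigma$, $X_{\{i\}}=W_i$ and $X_{\{j,l\}}=V_i$, with a base point $x_0\in\Sigma$. Each $X_I$ is aspherical with fundamental group $\pi_I$, so $P(\bpi)\simeq X$. We choose the sign of $\partial$ so that $\partial[X]=[\Sigma]$. A morphism $\rho:\bpi\to\G$ thus gives a class $\rho_*[X]\in H_4(P(\G))$ with $\partial\rho_*[X]=\rho_*[\Sigma]$.

Let $\mathbf S_i$ be the group triple of the genus one trisection of $S^4$ with $k_i=1$. Its group is $\Z^2=\langle a,b\rangle$, with $K_j=K_l=\langle a\rangle$ and $K_i=\langle b\rangle$. Call a character of $H_4(P(\G))$ \emph{stable} if it is trivial on $\rho_*[S^4]$ for every $i$ and every morphism $\rho:\mathbf S_i\to\G$.

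\begin{lemma}\label{lem:descent}
Let $\G$ be finite with $N_1\cap N_2\cap N_3=1$. Let $D=N_j\cap N_l$, and let $\G'$ be the quotient triple in $G/D$.
\begin{enumerate}
\item The pairwise intersections in $\G'$ are the images of those in $\G$. In particular $N_j'\cap N_l'=1$.
\item For every trisection, each morphism $\bpi\to\G'$ has exactly $|D|^g$ lifts to $\G$.
\item Every stable character of $H_4(P(\G))$ is pulled back from a stable character of $H_4(P(\G'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) is the modular law, since $D$ lies in $N_j$ and in $N_l$.

As $D\cap N_i=1$, the group $G$ is the fiber product of $G/D$ and $G/N_i$ over $G/DN_i$. So a lift sending $K_i$ into $N_i$ amounts to a lift of $\pi/K_i\to G/DN_i$ to $G/N_i$. There are $|D|^g$ of these, because $\pi/K_i$ is free of rank $g$. The conditions on $K_j$ and $K_l$ hold automatically. This proves (2).

For (3), note that $G_I\to G_I'$ is an isomorphism unless $I=\emptyset$ or $I=\{i\}$. Let $Y$ be the homotopy pushout of $B(G/D)\leftarrow BG\to B(G/N_i)$. Comparing the two homotopy colimits piece by piece gives
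\[
H_{n+1}(P(\G'),P(\G))\cong H_n(B(G/DN_i),Y).
\]
Over $B(G/DN_i)$, the three spaces defining $Y$ have homotopy fibers $BN_i$, $BD\times BN_i$ and $BD$. So the fiber of $Y$ is the join $BD*BN_i$. It is $2$-connected, with third homology $H_1(D)\otimes H_1(N_i)$. By the Serre spectral sequence, $H_4(P(\G'),P(\G))=0$, and $H_5(P(\G'),P(\G))$ is generated by the images of the elements $d\otimes n$.

This computation is natural, and it applies equally to $\mathbf S_i$, where the fiber is $S^1*S^1$. The element $d\otimes n$ is the image of the generator under the morphism $\mathbf S_i\to\G$ with $a\mapsto d$ and $b\mapsto n$. Hence $H_4(P(\G))\to H_4(P(\G'))$ is onto, and its kernel lies in the subgroup generated by the classes $\rho_*[S^4]$. A stable character therefore descends. The result is stable because, by (2), every morphism from $\mathbf S_1$, $\mathbf S_2$ or $\mathbf S_3$ to $\G'$ lifts to $\G$.
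\end{proof}

A \emph{finite $2$-type} is a $\pi$-finite space $B$ with $\pi_n(B)=0$ for $n>2$. For $f\in[X,B]_*$, let $h(f)$ be the order of $\pi_1(\Map_*(X,B),f)=H^1(X,x_0;\pi_2B)$, where the coefficients are twisted by $f$. This is the number of crossed homomorphisms $\pi_1X\to\pi_2B$. For a character $\omega$ of $H_4(B)$, put
\[
Z(X;B,\omega)=\sum_{f\in[X,B]_*}\frac{\omega(f_*[X])}{h(f)}.
\]
Up to normalization, this is the invariant of Dijkgraaf and Witten \cite{DW}, extended to $2$-types as in Yetter \cite{Ye}.

\begin{lemma}\label{lem:twotype}
Let $\G$ be finite, and suppose the $N_i$ have trivial pairwise intersections. There are a finite $2$-type $B$ and a map $P(\G)\to B$, inducing an isomorphism on $H_4$, with the following property. For every trisection, each $f\in[X,B]_*$ is induced by exactly $|N_1|^{k_1}|N_2|^{k_2}|N_3|^{k_3}/h(f)$ morphisms $\bpi\to\G$.
\end{lemma}

\begin{proof}
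The $N_i$ commute with one another. So for each $I\subseteq\{1,2,3\}$, multiplication from the direct product of the $N_i$, $i\in I$, to $G$ is a crossed module. Let $\cG_I$ be the associated simplicial group \cite{Lod}, which is the nerve of the groupoid of this direct product acting on $G$ by translation. Its $\pi_0$ and $\pi_1$ are the cokernel and kernel of the crossed module, and its other homotopy groups vanish.

Each $\cG_I$ is a subgroup of $\cG=\cG_{\{1,2,3\}}$. Projection to the factors $N_i$ with $i\notin I$ gives compatible simplicial bijections $\cG/\cG_I\cong\prod_{i\notin I}BN_i$. Pass to geometric realizations and put
\[
B=E\cG/\cG,\qquad Y_I=E\cG/\cG_I.
\]
Then $B$ is a finite $2$-type. The bundle $Y_{\{j,l\}}\to B$ has fiber $BN_i$, and $Y_I$ is the fiber product over $B$ of those bundles for which $i\notin I$.

For $|I|\le2$ the crossed module is injective, so $Y_I$ is a model for $BG_I$. We obtain a map $P(\G)\to B$ with fiber $BN_1*BN_2*BN_3$. This join is $4$-connected, so the map is an isomorphism on $H_4$.

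Let $\mathcal M$ be the space of compatible families of pointed maps $X_I\to Y_I$, for $|I|\le2$. We describe it in two ways. First, $\Map_*(\Sigma,Y_\emptyset)$ has contractible components indexed by $\Hom(\pi,G)$. The space of extensions of $\Sigma\to Y_{\{i\}}$ over $W_i$ is contractible if $K_i$ maps into $N_i$, and is empty otherwise. The space of extensions of $\partial V_i\to Y_{\{j,l\}}$ over $V_i$ is contractible, since $\pi_1\partial V_i\cong\pi_1V_i$. So $\mathcal M$ has contractible components, indexed by $\Hom(\bpi,\G)$.

Second, because the $Y_I$ are fiber products, a point of $\mathcal M$ is a pointed map $f:X\to B$ together with a pointed lift of each $f|_{V_i}$ to $Y_{\{j,l\}}$. As $V_i$ is homotopy equivalent to a wedge of $k_i$ circles, the fibration $\mathcal M\to\Map_*(X,B)$ has fiber equivalent to the finite set $N_1^{k_1}\times N_2^{k_2}\times N_3^{k_3}$. By the homotopy exact sequence, $\pi_1(\Map_*(X,B),f)$ acts freely on this set. Its orbits are the components of $\mathcal M$ lying over the class of $f$, which gives the count.
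\end{proof}

\begin{theorem}\label{thm:count}
For every finite triple $\G$ there are finitely many finite $2$-types $B_r$, characters $\omega_r$ of $H_4(B_r)$, and positive rational numbers $c_r,d_r,n_{r1},n_{r2},n_{r3}$, such that for every trisection
\[
|\Hom(\bpi,\G)|=\sum_r c_r\,d_r^{\,g}\,n_{r1}^{k_1}n_{r2}^{k_2}n_{r3}^{k_3}\;Z(X;B_r,\omega_r).
\]
\end{theorem}

\begin{proof}
Let $C=N_1\cap N_2\cap N_3$. Every lift to $G$ of a morphism $\bpi\to\G/C$ is a morphism to $\G$. So Lemma \ref{lem:Turaev} gives
\[
|\Hom(\bpi,\G)|=\sum_\psi|C|^{2g-1}\psi(1)^{2-2g}\sum_{\rho\in\Hom(\bpi,\G_\psi)}\omega_\psi(\rho_*[\Sigma]),
\]
where $\G_\psi$ is the group $G_\psi/C$ with the subgroups $(N_i\cap G_\psi)/C$. These three subgroups have trivial intersection.

Fix $\psi$. By Lemma \ref{lem:shrink} we may shrink the three subgroups, without changing the inner sum, until $\omega_\psi$ is trivial on the torus classes $d\wedge n$. This says that the character $\omega_\psi\circ\partial$ is stable, and the inner sum is $\sum_\rho(\omega_\psi\circ\partial)(\rho_*[X])$.

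Now apply Lemma \ref{lem:descent} once for each pairwise intersection. The sum becomes the $g$th power of a positive integer, times a sum $\sum_\rho\omega(\rho_*[X])$ over the morphisms to a triple with trivial pairwise intersections. By Lemma \ref{lem:twotype}, the last sum is $n_1^{k_1}n_2^{k_2}n_3^{k_3}Z(X;B,\omega)$, where the $n_i$ are the orders of the three subgroups of that triple. None of the choices depends on the trisection.
\end{proof}

\begin{theorem}\label{thm:profinite}
For any two trisections $\T$ and $\T'$, the following are equivalent.
\begin{enumerate}
\item $|\Hom(\bpi,\G)|=|\Hom(\bpi',\G)|$ for every finite triple $\G$.
\item $\T$ and $\T'$ are profinitely isomorphic.
\item $\T$ and $\T'$ have the same type, and $X$ and $X'$ have the same profinite homotopy type.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bpi(m)$ be the finite triple obtained by dividing $\pi$ by the intersection of its normal subgroups of index at most $m$. Condition (2) says that there are compatible isomorphisms $\bpi(m)\cong\bpi'(m)$ for all $m$.

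Assume (1). Call a morphism \emph{full} if it is onto the group and onto each of the three subgroups. Every morphism to $\G$ is full onto a unique subtriple. By induction on $|G|+\sum|N_i|$, the triples $\bpi$ and $\bpi'$ have equally many full morphisms to each finite $\G$. In particular there is a full morphism $\bpi'\to\bpi(m)$. It factors through $\bpi'(m)$, because the normal subgroups of index at most $m$ in $\pi(m)$ intersect trivially. By symmetry the two groups have the same order, so $\bpi'(m)\cong\bpi(m)$. The sets of such isomorphisms form an inverse system of nonempty finite sets, and an element of the limit proves (2).

Assume (2). The type is determined by the ranks of the abelianizations of $\widehat\pi$ and of the groups $\widehat\pi/\overline{K_jK_l}$. Free groups and surface groups are good in Serre's sense \cite[I.2.6]{Se}: their cohomology with finite coefficients is the direct limit of the cohomology of their finite quotients. The groups $\pi(m)_I$ are cofinal among the finite quotients of $\pi_I$. So the Mayer--Vietoris spectral sequence gives
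\[
\varinjlim H^*(P(\bpi(m));\mathcal A)\cong H^*(X;\mathcal A)
\]
for every finite local system $\mathcal A$ on $X$. By van Kampen's theorem, $\varprojlim\pi_1P(\bpi(m))$ is the profinite completion of $\pi_1X$. By \cite[Theorem 4.3]{AM}, these two facts imply that $\varinjlim[P(\bpi(m)),B]_*\to[X,B]_*$ is a bijection for every $\pi$-finite $B$. The same holds for $\T'$, and (3) follows.

Assume (3), and write $f\mapsto f'$ for the natural bijections. For a finite $2$-type $B$, the number $h(f)$ counts the lifts of $X\to K(\pi_1B,1)$ to $K(\pi_2B\rtimes\pi_1B,1)$. So $h(f)=h(f')$ by naturality.

Fix $\G$, and choose $m$ so that the characters $\omega_r$ of Theorem \ref{thm:count} take values in the $m$th roots of unity. Each $\omega_r$ is then given by a map $B_r\to K(\Z/m,4)$. By naturality, the bijection $H^4(X;\Z/m)\to H^4(X';\Z/m)$ is additive, so it is multiplication by a unit $u$ of $\Z/m$. Naturality also gives $\omega_r(f'_*[X'])=\omega_r(f_*[X])^u$. Hence the automorphism $\zeta\mapsto\zeta^u$ of the $m$th cyclotomic field carries each $Z(X;B_r,\omega_r)$ to $Z(X';B_r,\omega_r)$. By Theorem \ref{thm:count}, it carries the integer $|\Hom(\bpi,\G)|$ to $|\Hom(\bpi',\G)|$. This proves (1).
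\end{proof}

\section{Applications}

We first draw the consequences of Theorem \ref{thm:abelian} for diagrams. Write $Q_{ij}$ for the intersection matrix of the $i$th and $j$th systems of curves. The case $k_1=k_3=0$ of the next statement is \cite[Theorem 4.4]{FKSZ}.

\begin{corollary}\label{cor:normal}
Suppose that $H_1(X)$ is torsion free, and let $Q$ be any matrix representing $Q_X$. Every trisection of $X$ has a diagram in which the first two systems form a standard Heegaard diagram and
\[
Q_{12}=I\oplus0\oplus I\oplus I\oplus0,\qquad
Q_{32}=I\oplus0\oplus0\oplus I\oplus I,\qquad
Q_{13}=Q\oplus0\oplus I\oplus0\oplus I.
\]
The blocks have sizes $b_2$, $b_1$, $k_1-b_1$, $k_2-b_1$ and $k_3-b_1$, where $b_n=b_n(X)$.
\end{corollary}

\begin{proof}
Each $\phi_i$ splits, and $A[2]=0$. By Lemma \ref{lem:null}, the summand $\mathcal R$ in \eqref{eq:sum} is a sum of the triples of the genus one trisections of $S^1\times S^3$ and $S^4$. These give the last four blocks. In $\mathcal B(Q_X)$, use a basis of $\Lambda$ with matrix $Q$ for $L_1$ and $L_3$, and the dual basis for $L_2$. This gives the first block.

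By Waldhausen's theorem \cite{Wa} and Haken's lemma, $W_1\cup W_2$ has a standard diagram, with $k_3$ curves common to both systems and the other curves in disjoint dual pairs. Up to signs and order, the bases we want for $L_1$ and $L_2$ are obtained from it by three kinds of move: changing basis among the common curves, adding a common class to another curve, and changing basis dually among the pairs. The first two are realized by handleslides along arcs in the complement of the curves. The third is realized by the double handleslides in the proof of \cite[Theorem 4.4]{FKSZ}. All of these keep the diagram standard.
\end{proof}

Allowing stabilization gives the complete answer to the question of Gay and Kirby.

\begin{corollary}\label{cor:stable}
Two manifolds $X$ and $X'$ have trisection diagrams with the same intersection matrices if and only if $Q_X\cong Q_{X'}$ and there is an isomorphism $H_1(X)\to H_1(X')$ which, if the forms are even, carries $w$ to $w'$. In that case any two trisections have such diagrams after stabilization.
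\end{corollary}

\begin{proof}
Stabilizing the $i$th sector replaces $\phi_i$ with $(\phi_i,0):E_i\oplus\Z\to A$. Identify $A$ with $A'$ by the given isomorphism. Each of $\phi_i$ and $\phi_i'$ factors through the other, so both $(\phi_i,0)$ and $(0,\phi_i')$ differ from $(\phi_i,\phi_i')$ by automorphisms of $E_i\oplus E_i'$. Now apply Theorem \ref{thm:abelian}.
\end{proof}

\begin{example}\label{ex:sharp}
Neither $w$ nor the marking can be omitted from Theorem \ref{thm:abelian}.

Perform surgery on a loop in $S^1\times S^3$ representing twice a generator. Both framings give rational homology spheres with $H_1=\Z/2$. The two spin structures of $S^1\times S^3$ agree near the loop, so exactly one of the two results is spin. These manifolds have the same homology and intersection form, but they never have diagrams with the same matrices.

Next take $X_0$ with $\pi_1=\langle t\mid t^5\rangle$, and a handle decomposition with one $0$-handle, one $4$-handle, and $n+1\geq2$ handles of each of the indices $1$ and $3$. For $q=1$ or $2$, slide handles so that the $1$-handles represent $t,1,\dots,1$ and the duals of the $3$-handles represent $t^q,1,\dots,1$. Surger the $2n$ null-homotopic cores, with framings chosen to give $X=X_0\,\#\,2n(S^2\times S^2)$. This leaves one $1$-handle and one $3$-handle. By \cite{GK} and \cite[Section 4]{MSZ}, we get a trisection of $X$ in which $H_1(V_1)\cong\Z$ and $H_1(V_3)\cong\Z$ have generators mapping to $t$ and $t^q$. Stabilize the second sector so that the two trisections have the same type. No automorphism of $\Z/5$ sends $(t,t)$ to $(t^{\pm1},t^{\pm2})$, so their Lagrangian triples are not isomorphic. By Theorem \ref{thm:profinite}, they are nevertheless profinitely isomorphic.
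\end{example}

For simply connected manifolds the profinite classification becomes explicit.

\begin{corollary}\label{cor:sc}
Two trisections of simply connected manifolds are profinitely isomorphic if and only if they have the same type, the forms have the same parity, and $\sigma(X)\equiv\pm\sigma(X')\pmod8$. In particular, every trisection of a simply connected manifold is profinitely isomorphic to a connected sum of the genus one trisections of $S^4$ and $\pm\mathbb{CP}^2$ and the genus two trisection of $S^2\times S^2$.
\end{corollary}

\begin{proof}
The type determines $b_2=g-k_1-k_2-k_3$. Suppose that the conditions hold. The group triple does not depend on the orientation, so we may assume $\sigma(X)\equiv\sigma(X')\pmod 8$. Unimodular forms with the same rank, parity and signature modulo $8$ are isomorphic over the $p$-adic integers for every $p$ \cite[Chapter 15]{CS}, and hence modulo every integer.

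Let $B$ be a finite $2$-type and $\Pi=\pi_2B$. Then $[X,B]_*=\Hom(H_2X,\Pi)$, and $h=1$. By Whitehead \cite{Wh}, $H_4(K(\Pi,2))=\Gamma(\Pi)$, where $\Gamma$ is the universal quadratic functor. The map given by $x:H_2X\to\Pi$ sends $[X]$ to the image of $\Gamma(x)q_X$ in $H_4(B)$, where $q_X\in\Gamma(H_2X)$ is the cup product form.

Put $n=|\Pi|\,|\Gamma(\Pi)|$. Choose $u:H_2X\to H_2X'$, invertible modulo $n$, with $\Gamma(u)q_X\equiv q_{X'}$ modulo $n$. Then $x\mapsto x\circ u$ matches the terms of $Z(X';B,\omega)$ with those of $Z(X;B,\omega)$. By Theorems \ref{thm:count} and \ref{thm:profinite}, the trisections are profinitely isomorphic.

Conversely, suppose that they are. The proof of Theorem \ref{thm:profinite} shows that $Z(X;B,\omega)$ and $Z(X';B,\omega)$ are always Galois conjugate. Take $B=K(\Z/2,2)$, and let $\omega$ be given by the Pontryagin square. Then $Z(X;B,\omega)$ is the classical Gauss sum
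\[
\sum_{x\in H^2(X)/2}(\sqrt{-1})^{\,x\cdot x}=2^{b_2/2}\exp\big(2\pi\sqrt{-1}\,\sigma(X)/8\big).
\]
It lies in $\Z[\sqrt{-1}]$, so its conjugates determine $\pm\sigma(X)$ modulo $8$. Also $Z(X;B,\omega^2)$ is nonzero exactly when the form is even.

The last assertion follows because an even unimodular form has signature divisible by $8$.
\end{proof}

These results limit what can be learned from the group triple by finite means. No count of colorings separates two trisections of the same type of homeomorphic manifolds, whatever the fundamental group. In particular, every trisection of a homotopy $4$-sphere is profinitely isomorphic to a standard trisection of $S^4$. A counterexample to the group-theoretic form of the smooth Poincar\'e conjecture in \cite{AGK}, or a nonstandard trisection of $S^4$, could therefore not be recognized from its finite quotients.

Theorem \ref{thm:profinite} does not say that the isomorphisms $\bpi(m)\cong\bpi'(m)$ are induced by homeomorphisms of surfaces, so it does not contain Lambert-Cole's theorem on the Johnson kernel. We do not know whether his theorem holds for every term of the Johnson filtration.

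\end{document}
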